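# Unique Payoffs in Stochastic Legislative Bargaining

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Baron–Ferejohn model, a randomly chosen proposer divides a pie subject to the approval of a winning coalition. Stationary equilibrium payoffs are known to be unique when proposers are i.i.d., and also when approval must be unanimous. We treat the remaining case, in which bargaining power changes over time and some players can be outvoted.

Our main theorem shows that in continuous time, equilibrium payoffs exist and are unique in *every* exogenous stochastic environment with bounded rates in which the discounted pie is a bounded supermartingale tending to zero. Recognition rates, discount rates and winning coalitions may otherwise vary arbitrarily. The proof shows that the squared Hellinger distance between any two equilibria is a submartingale.

In discrete time, we prove uniqueness whenever the Markov chain governing recognition is an inverse M-matrix, a class that includes incumbency advantage. We also determine exactly which two-state chains guarantee uniqueness. For general chains, approximating an equilibrium to within a constant is PPAD-hard, even for three players under majority rule.

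## 1 Introduction

### 1.1 Background on Legislative Bargaining

The standard account of how a legislature divides a budget is due to Baron and Ferejohn [4]. A member is recognized at random and proposes a division. If a winning coalition approves, the game ends. Otherwise everyone waits for the next proposal.

Strategies that reward and punish past behavior can support almost any division, so the theory restricts attention to equilibria without them.

**Definition (Informal).** An equilibrium is *Markov* if behavior may depend on the environment but not on earlier proposals or votes. A player's *value* is her expected payoff when the current proposal fails.

A player's value is the price of her vote, and each proposer buys a cheapest winning coalition. The model makes a prediction only if these prices are determined. Eraslan [8] proved that stationary payoffs are unique under quota rules. Eraslan and McLennan [9] extended this to arbitrary winning coalitions using the fixed point index. Both theorems assume that proposers are i.i.d. and that nothing else changes.

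### 1.2 (Non-)Uniqueness in Changing Environments

In practice agenda power persists, elections change voting weights, and deadlines are uncertain. Under unanimity, Merlo and Wilson [13, 14] proved that stationary payoffs remain unique in a general Markov environment with transferable utility.

Their contraction argument does not extend to other voting rules. A small rise in a player's price can remove her from every coalition, so today's payoffs are neither continuous nor monotone in tomorrow's. Indeed, Kalandrakis [12] showed that Eraslan's theorem fails under more general recognition rules, and Eraslan and Merlo [10] showed that it fails when the pie is random.

This leaves the following question. *In which changing environments are payoffs unique for all voting rules?* To our knowledge, no general positive answer was available, even for majority rule.

### 1.3 Our Results

We first consider proposals that arrive at Poisson times, as in Ambrus and Lu [3]. The environment need not be stationary or Markovian. Its formal definition is in Section 2.2.

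**Theorem 1.** *Suppose that the discounted pie $X_t\in[0,1]$ is a supermartingale with $\mathbb E X_t\to0$. For any bounded adapted recognition and discount rates, and any adapted winning coalitions, a Markov equilibrium exists. All Markov equilibria have the same values.*

The assumption on the pie covers ordinary discounting, fixed and random deadlines, and the risk of breakdown. The supermartingale condition cannot be dropped (Section 3.4). Our proof also bounds the influence of the distant future, independently of the number of players and of the voting rule.

**Theorem 2.** *If two such environments on the same filtered space coincide on $[0,T]$, then their values $c,c'$ satisfy*
$$\|c(t)-c'(t)\|_1\le\sqrt{8X_t\,\mathbb E[X_T\mid\mathcal F_t]}\qquad(t\le T).$$

We then turn to discrete time. Here the pie is fixed, there is a common discount factor $\delta\in(0,1)$, and recognition probabilities and winning coalitions depend on a finite Markov chain $P$. Call $P$ *persistent* if it is invertible and $P^{-1}$ has no positive off-diagonal entry. For example, the chain is persistent if proposer $i$ keeps the floor with some probability $\alpha_i>0$ and is otherwise replaced by a fresh draw.

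**Theorem 3.**

1. *If $P$ is persistent, then stationary payoffs are unique for all recognition probabilities, winning coalitions and $\delta$.*
2. *If $P$ has a negative principal minor, then for every $\delta$ some three-player majority game governed by $P$ has multiple stationary payoffs.*
3. *A two-state chain guarantees uniqueness if and only if $\det P\ge0$.*

Persistence also matters for computation.

**Theorem 4.** *For persistent $P$, the values can be computed to within $\varepsilon$ in time polynomial in the input size, $1/\varepsilon$ and $1/(1-\delta)$, given an oracle for cheapest winning coalitions. For general $P$ and each fixed rational $\delta$, there is a constant $\varepsilon>0$ for which approximating the values of some stationary equilibrium is PPAD-hard, even in three-player majority games.*

All of the positive results come from one inequality. We regard the values as a distribution of mass over the players. A proposal moves the mass of the excluded players to the proposer. Two equilibria may exclude different players, but each excludes as much of its own mass as it can. By Cauchy–Schwarz, this prevents their Hellinger distance from growing, to first order, as we go backward in time.

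### 1.4 Comparison with Prior Work

The closest result is the theorem of Eraslan and McLennan [9]. It follows from Theorem 1 by taking a constant environment (Section 3.3), and our proof does not use it.

Ambrus and Lu [3] proved uniqueness in continuous time with a fixed deadline and a deterministic environment. They allow the surplus to depend on the coalition, which we do not. Evdokimov [11] recently showed that such dependence can destroy the uniqueness of stationary payoffs.

In [2], Ambrus and Lu proved that legislative bargaining payoffs converge to stationary ones as the deadline recedes, and they described the limit for quota rules. Theorem 2 gives an explicit rate, for any rule and in a random environment. Finite horizons behave differently in discrete time [15], where information about future proposers can also have extreme effects [1].

We use several standard tools. The Hellinger distance is a jointly convex divergence, and such divergences cannot grow when the *same* stochastic map is applied to both arguments [5]. Our Lemma 5 handles two different maps, each chosen optimally for its own argument. The existence proof uses Picard iteration for backward stochastic equations, as in [7]. The hardness proof reduces from Pure-Circuit [6], with gates modeled on threshold games [16].

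## 2 The Model and Basic Definitions

### 2.1 Notation Conventions

The players are $N=\{1,\dots,n\}$. We add a bookkeeping coordinate $0$ and write $N_0=N\cup\{0\}$. For $W\subseteq N$, the complement $W^c$ is taken in $N_0$. We write $x(Z)=\sum_{j\in Z}x_j$, and $e_j$ is the $j$th unit vector.

For nonnegative $x,x'\in\mathbb R^{N_0}$, let
$$H(x,x')=\sum_j\Big(\sqrt{x_j}-\sqrt{x'_j}\Big)^2=x(N_0)+x'(N_0)-2\sum_j\sqrt{x_jx'_j}.$$
This function is jointly convex. If both vectors have total mass at most $M$, then $H\le2M$, and Cauchy–Schwarz gives
$$\|x-x'\|_1\le2\sqrt{M\,H(x,x')}.\tag{1}$$

### 2.2 Bargaining Model

Public information is a filtration $(\mathcal F_t)_{t\ge0}$ satisfying the usual conditions. An *environment* consists of the following progressively measurable processes.

- The *pie* $X_t\in[0,1]$ is a càdlàg supermartingale with $\mathbb EX_t\to0$. It incorporates the discounting common to all players.
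- Player $i$ has a *recognition rate* $\lambda_i(t)\ge0$ and an additional *discount rate* $r_i(t)\ge0$. For some constant $\Lambda>0$, we have $\sum_i(\lambda_i+r_i)\le\Lambda$.
- Player $i$ has a nonempty family $\mathcal W_i(t)$ of *winning coalitions*, each containing $i$.

Conditionally on the environment, the players are recognized according to independent Poisson processes with intensities $\lambda_i$. A recognition of $i$ at time $t$ starts an instantaneous *round*. Player $i$ either passes, or names some $W\in\mathcal W_i(t)$ and a nonnegative division of $X_t$ among its members. The other members respond in sequence.

If they all accept, the game ends, and each player $j$ receives her share times $\exp(-\int_0^tr_j)$. Otherwise the game continues. Perpetual disagreement pays zero.

### 2.3 Game Theory Definitions

A mixed strategy is *Markov* if its behavior in a round depends only on the history of the environment (progressively measurably) and on what has happened in that round.

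Given a profile of Markov strategies, the *value* $c_j(t)$ is player $j$'s expected payoff from continuing at time $t$, given $\mathcal F_t$, with the additional discounting counted from $t$. We always use its càdlàg version.

**Definition (Markov Equilibrium).** A profile of Markov strategies is an *equilibrium* if, for almost every $(t,\omega)$, it prescribes a subgame perfect equilibrium of each round with disagreement payoffs $c(t)$.

Recognitions and actions reveal nothing about the future of the environment. Optional stopping at the time of agreement therefore gives $\sum_jc_j(t)\le X_t$.

Whenever $c\ge0$ and $c(N)\le X$, the *extension* of $c$ is the nonnegative vector $x\in\mathbb R^{N_0}$ with $x_0=X-c(N)$ and $x_j=c_j$ for $j\in N$. A coalition $W\in\mathcal W_i$ is *$\gamma$-cheapest* if $c(W)\le c(W')+\gamma$ for all $W'\in\mathcal W_i$. It is *cheapest* if this holds with $\gamma=0$.

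**Definition (Transfer).** For $k\in N_0$ and $Z\subseteq N_0\setminus\{k\}$, let
$$A_{k,Z}\,x=\sum_{j\in Z}x_j(e_k-e_j).$$
Thus $x+hA_{k,Z}x$ is obtained by moving a fraction $h$ of the mass on $Z$ to $k$.

The next two claims are the usual reduction from strategies to values.

**Claim 1.** *Let $c\ge0$ and $c(N)\le X$. The equilibrium payoffs of a round with proposer $i$ and disagreement payoffs $c$ are exactly the convex combinations of the vectors $x+A_{i,W^c}x$, restricted to $N$, over cheapest $W$.*

*Proof.* Let $R=X-\min_{W\in\mathcal W_i}c(W)\ge0$. A proposal that is approved with positive probability must give each responder $j$ at least $c_j$. Hence the proposer gets at most $c_i+R$.

Suppose that $R>0$. Offering slightly more than $c_j$ to the other members of a cheapest coalition secures approval, so the proposer gets exactly $c_i+R$. This forces agreement with a cheapest $W$ at the prices $c_j$. The resulting payoffs are $x+A_{i,W^c}x$.

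Suppose that $R=0$. The proposer can secure $c_i$ by passing, so any agreement pays $c_j$ to each member of a coalition with $c(W)=X$. The remaining players have value zero. Thus the payoffs are $c$, and $A_{i,W^c}x=0$ for every cheapest $W$.

Conversely, let the proposer mix over cheapest coalitions at the prices $c_j$, and let each responder accept exactly when offered at least $c_j$. This is an equilibrium. ∎

Given probability distributions $y_i=(y_{iW})$ on $\mathcal W_i(t)$, define the *drift*
$$f=\sum_{i\in N}\lambda_i\sum_Wy_{iW}A_{i,W^c}x+\sum_{j\in N}r_jA_{0,\{j\}}x.\tag{2}$$

**Definition (Solution).** A *$\gamma$-solution* on a time interval starting at $0$ is an adapted càdlàg process $c\ge0$ with $\sum_jc_j(t)\le X_t$, together with progressively measurable distributions $y_i$, such that:

- for almost every $(t,\omega)$, each $y_i$ is supported on $\gamma$-cheapest coalitions;
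- for each $j\in N$, the process $c_j(t)+\int_0^tf_j(u)\,du$ is a martingale.

**Claim 2.** *The values of Markov equilibria are exactly the $0$-solutions on $[0,\infty)$.*

*Proof.* Let $\lambda=\sum_i\lambda_i$, and let $v^i(u)$ be the expected payoffs of a round at time $u$ with proposer $i$. Conditioning on the next recognition gives
$$c_j(t)=\mathbb E\Big[\int_t^\infty e^{-\int_t^u(\lambda+r_j)}\sum_i\lambda_i(u)v^i_j(u)\,du\ \Big|\ \mathcal F_t\Big].\tag{3}$$
For processes with $0\le c_j\le X$, integration by parts and $\mathbb EX_T\to0$ show that (3) holds if and only if
$$c_j(t)+\int_0^t\Big(\sum_i\lambda_i(v^i_j-c_j)-r_jc_j\Big)du$$
is a martingale. By Claim 1, in equilibrium the integrand is $f_j$ for some $y$ supported on cheapest coalitions.

Conversely, given a $0$-solution, use the strategies at the end of the proof of Claim 1. Agreement occurs at the next recognition, so their value is the right side of (3). This equals $c$. ∎

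## 3 Uniqueness in Continuous Time

This section proves Theorem 2 and the uniqueness part of Theorem 1. Existence follows from the same estimate and is proved in Appendix A.

### 3.1 The Effect of One Transfer

**Lemma 5.** *Let $x,x'\ge0$ have total mass at most $M$. Let $Z,Z'\subseteq N_0\setminus\{k\}$ satisfy*
$$x(Z')\le x(Z)+\gamma,\qquad x'(Z)\le x'(Z')+\gamma.$$
*Then for every $h\in[0,1]$,*
$$H(x+hA_{k,Z}x,\ x'+hA_{k,Z'}x')\le H(x,x')+2Mh^2+4h\sqrt{M\gamma}.$$

*Proof.* Transfers preserve total mass, so it suffices to bound the change in $\sum_jb_j$, where $b_j=\sqrt{x_jx'_j}$. Put $R=x(Z)$ and $R'=x'(Z')$.

At coordinate $k$, Cauchy–Schwarz gives
$$\sqrt{(x_k+hR)(x'_k+hR')}\ge b_k+h\sqrt{RR'}.$$

Let $\theta=1-\sqrt{1-h}$, so that $0\le\theta\le h$ and $h=2\theta-\theta^2$. Each other $b_j$ is multiplied by $1-\theta$ once for each of the sets $Z,Z'$ that contains $j$. The total loss at these coordinates is therefore at most $\theta(b(Z)+b(Z'))$.

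By Cauchy–Schwarz and the hypothesis,
$$b(Z)\le\sqrt{x(Z)\,x'(Z)}\le\sqrt{R(R'+\gamma)}\le\sqrt{RR'}+\sqrt{M\gamma}.$$
The same bound holds for $b(Z')$. Hence $\sum_jb_j$ changes by at least
$$(h-2\theta)\sqrt{RR'}-2\theta\sqrt{M\gamma}\ \ge\ -Mh^2-2h\sqrt{M\gamma}.\qquad∎$$

The hypothesis holds trivially if $Z=Z'$. Since $x(W^c)=X-c(W)$, it also holds if $Z$ and $Z'$ are complements of coalitions in the same family that are $\gamma$-cheapest for $x$ and $x'$ respectively.

### 3.2 From One Transfer to the Whole Game

**Lemma 6.** *Let $x,x'$ be the extensions of two $\gamma$-solutions on $[0,T]$, and put $H_t=H(x(t),x'(t))$. Then*
$$H_t\le\mathbb E[H_T\mid\mathcal F_t]+6\Lambda(T-t)\sqrt\gamma\qquad(t\le T).$$

*Proof.* Because $H$ is not differentiable on the boundary, fix $0<\varepsilon\le1/(n+1)$ and set $a=x+\varepsilon\mathbf1$ and $a'=x'+\varepsilon\mathbf1$. These vectors have mass at most $2$. Write $H^\varepsilon_u=H(a(u),a'(u))$, and let $g(u)$ be the gradient of $H$ at that point. Its entries are
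$$1-\sqrt{a'_j/a_j}\qquad\text{and}\qquad1-\sqrt{a_j/a'_j}.$$
Each has absolute value at most $\sqrt{2/\varepsilon}$. The two entries for any one coordinate have nonpositive sum.

*Step 1: the drifts.* Couple the coalition choices $y_i$ and $y'_i$ independently. By (2), the pair $(f,f')$ is then a nonnegative combination, of total weight at most $\Lambda$, of pairs $(A_{k,Z}x,A_{k,Z'}x')$ that satisfy the hypothesis of Lemma 5.

The same sets satisfy that hypothesis for $a,a'$, with $\gamma$ replaced by $\gamma+(n+1)\varepsilon$. Differentiating the conclusion at $h=0$ gives
$$g\cdot(A_{k,Z}a,\ A_{k,Z'}a')\le4\sqrt{2\gamma+2(n+1)\varepsilon}.$$
Since $\|A_{k,Z}\mathbf1\|_1\le2n$, replacing $a,a'$ by $x,x'$ inside the transfers changes the left side by at most $4n\sqrt{2\varepsilon}$. Thus, almost everywhere,
$$g\cdot(f,f')\le\Lambda\kappa,\qquad\kappa=4\sqrt{2\gamma+2(n+1)\varepsilon}+4n\sqrt{2\varepsilon}.\tag{4}$$

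*Step 2: the environment.* Let $s<s'\le T$ and put $D=X_s-\mathbb E[X_{s'}\mid\mathcal F_s]\ge0$. The coordinates of $f$ sum to zero, and those of $x$ sum to $X$. The martingale condition therefore gives
$$\mathbb E[x(s')-x(s)\mid\mathcal F_s]=-\mathbb E\Big[\int_s^{s'}f\,du\ \Big|\ \mathcal F_s\Big]-De_0.$$
The corresponding identity for $x'$ has the same $D$, and $g(s)\cdot(-De_0,-De_0)\ge0$. As $H$ lies above its tangent planes,
$$H^\varepsilon_s\le\mathbb E\Big[H^\varepsilon_{s'}+\int_s^{s'}g(s)\cdot(f(u),f'(u))\,du\ \Big|\ \mathcal F_s\Big].$$

*Step 3: the limit.* Chain this inequality along a partition of $[t,T]$, and let the mesh tend to zero. The process $g$ is bounded and càdlàg, so its value at the last partition point before $u$ tends to $g(u)$ for all but countably many $u$. Dominated convergence and (4) give
$$H^\varepsilon_t\le\mathbb E[H^\varepsilon_T\mid\mathcal F_t]+\Lambda\kappa(T-t).$$
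Now let $\varepsilon\to0$ and use $4\sqrt2<6$. ∎

*Proof of Theorem 2 and of uniqueness in Theorem 1.* Take a Markov equilibrium in each environment. By Claim 2, both values are $0$-solutions on $[0,T]$ for the same data. Lemma 6 gives
$$H_t\le\mathbb E[H_T\mid\mathcal F_t]\le2\,\mathbb E[X_T\mid\mathcal F_t].$$
Applying (1) with $M=X_t$ proves Theorem 2.

If the environments coincide forever, then $\mathbb EH_t\le2\,\mathbb EX_T$ for every $T\ge t$. Hence $H_t=0$ almost surely. By right-continuity, the two value processes are indistinguishable. ∎

### 3.3 Connection to Stationary Equilibria

Suppose that the filtration is trivial, that recognition rates and winning coalitions are constant, and that player $j$ discounts at rate $\rho_j>0$. Put $\rho=\min_j\rho_j$, $X_t=e^{-\rho t}$ and $r_j=\rho_j-\rho$.

If $c$ is a $0$-solution, then so is $t\mapsto e^{\rho s}c(t+s)$. Uniqueness gives $c(t)=e^{-\rho t}c^*$. For processes of this form, the martingale condition reads
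$$\sum_i\lambda_i(v^i_j-c^*_j)=\rho_jc^*_j,$$
where $v^i$ is an equilibrium payoff of the round at time $0$.

Now take $\lambda_i=p_i$ and $\rho_j=1/\delta_j-1$, and let $p_0=1-\sum_ip_i$. The equation becomes
$$c^*_j=\delta_j\Big(\sum_ip_iv^i_j+p_0c^*_j\Big).$$
This is the stationary equilibrium condition for the discrete-time game with i.i.d. recognition probabilities $p_i$ and discount factors $\delta_j$. We recover the theorem of [9].

A deadline at $T$ replaces the pie by $e^{-\rho t}\mathbf1\{t<T\}$. Applying Theorem 2 on $[0,T']$ and letting $T'\uparrow T$ gives the following.

**Corollary 7.** *For every voting rule, the initial values of the continuous-time game with deadline $T$ are within $\sqrt8\,e^{-\rho T/2}$ of $c^*$ in the $\ell_1$ norm.*

### 3.4 Growing Pies

The supermartingale assumption is needed, for the reason identified by Eraslan and Merlo [10]. Take three players under majority rule, each recognized at rate $3$ and discounting at rate $1$. The undiscounted pie is $1/4$ until an exponential time of rate $1$, and it is $1$ afterwards. After the jump, symmetric play gives each player $3/10$ in current units.

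Before the jump there are two equilibria.

- Everyone passes, and each value is $3/20$. Passing is optimal because $2\cdot3/20>1/4$.
- Every proposer agrees with a uniformly random partner, and each value is $(9/12+3/10)/11=21/220$. Agreeing is optimal because $2\cdot21/220<1/4$.

## 4 Markov Recognition in Discrete Time

Let $P$ be a stochastic matrix on a finite set $S$, and let the pie be $1$. In state $s$, player $i$ is recognized with probability $p_i(s)$, where $\sum_ip_i(s)=1$, and has winning coalitions $\mathcal W_i(s)$. If the round fails, the state moves according to $P$ and payoffs are discounted by $\delta$. An equilibrium is *stationary* if it depends on the history only through the current state and round.

Let $v(s)$ be the expected payoffs at the start of a period in state $s$. The values are $c=\delta Pv$, where matrices act on the state. By Claim 1, the extensions of stationary equilibrium values are exactly the families of probability vectors $x(s)$ that satisfy
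$$x=(1-\delta)e_0+\delta P(x+F),\qquad F(s)=\sum_ip_i(s)\sum_Wy_{iW}(s)A_{i,W^c}x(s),\tag{5}$$
with each $y_i(s)$ supported on cheapest coalitions. Kakutani's theorem gives a solution. We measure approximation error by the largest $\ell_1$ error over states.

The incumbency chain of Section 1.3 is $P=D+u\pi^\top$, where $D=\operatorname{diag}(\alpha)$, $u=\mathbf1-\alpha$, and $\pi$ is the law of a fresh draw. It is persistent because
$$P^{-1}=D^{-1}-\frac{D^{-1}u\pi^\top D^{-1}}{1+\pi^\top D^{-1}u}.$$

### 4.1 Algorithm for Persistent Chains

Lemma 5 is useful only for small steps. Persistence lets us rewrite (5) in terms of such steps.

Put $G=I-P^{-1}$. Its rows sum to zero and its off-diagonal entries are nonnegative, so $G=q(Q-I)$ for some $q>0$ and some stochastic matrix $Q$. For $h\in(0,1]$, define
$$\beta=\frac1{1+h(1-\delta)},\qquad K=(I-\beta hG)^{-1}=\sum_{m\ge0}\frac{(\beta hq)^m}{(1+\beta hq)^{m+1}}\,Q^m.$$
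The matrix $K$ is stochastic. Multiplying (5) by $P^{-1}$ gives $Gx+(1-\delta)(e_0-x)+\delta F=0$, which rearranges to
$$x=(1-\beta)e_0+\beta K(x+h\delta F).\tag{6}$$

> **Algorithm 1** (with rational accuracy $0<\varepsilon\le1$)
>
> 1. Set $h\gets\varepsilon^2(1-\delta)/16$, and set $z(s)\gets e_0$ for all $s$.
> 2. Repeat $L=\lceil32\,\varepsilon^{-2}(1-\delta)^{-2}\ln(16/\varepsilon^2)\rceil$ times:
>    - For each $i$ and $s$, find a coalition $W_{is}\in\mathcal W_i(s)$ that is cheapest for $z(s)$.
>    - Set $\widehat F(s)\gets\sum_ip_i(s)A_{i,W_{is}^c}z(s)$ for each $s$.
>    - Set $z\gets(1-\beta)e_0+\beta K(z+h\delta\widehat F)$.
> 3. Return $z$.

**Lemma 8.** *The output of Algorithm 1 is within $\varepsilon$ of every stationary equilibrium $x$.*

*Proof.* Each $z(s)$ remains a probability vector. Let $E_m$ be the value of $\max_sH(z(s),x(s))$ after $m$ iterations.

The pair $(z(s)+h\delta\widehat F(s),\ x(s)+h\delta F(s))$ is a convex combination of pairs covered by Lemma 5, with $M=1$, $\gamma=0$ and step $h\delta$. Its $H$-value is thus at most $E_m+2h^2$. By (6) and joint convexity,
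$$E_{m+1}\le\beta(E_m+2h^2).$$
Since $E_0\le2$ and $\beta\le e^{-h(1-\delta)/2}$, we get
$$E_L\le2\beta^L+\frac{2h}{1-\delta}\le\frac{\varepsilon^2}4.$$
Now apply (1). ∎

*Proof of Theorem 3(1) and of the first part of Theorem 4.* Lemma 8 holds for arbitrarily small $\varepsilon$, so $c$ is unique. Hence so is $v=P^{-1}c/\delta$.

Each iteration makes $n|S|$ oracle calls and applies a rational affine map. These maps have a common denominator of polynomial bit length, so bit lengths grow linearly with the number of iterations. ∎

### 4.2 Multiplicity Without Persistence

Consider three players under majority rule. Fix $0<\eta<(1-\delta)^2/4$, $a\in[0,1]^S$ and $b\in[-1,1]^S$, and set
$$p_1=\eta a,\qquad p_2=\frac{1-\eta a}2+\frac{\eta\delta b}4,\qquad p_3=\frac{1-\eta a}2-\frac{\eta\delta b}4.$$
For $\sigma\in[-1,1]^S$, define *profile $\sigma$* as follows. Players 2 and 3 buy the vote of player 1. In state $s$, player 1 buys the vote of player 2 with probability $(1+\sigma_s)/2$, and otherwise buys that of player 3.

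For any fixed coalition choices, the right side of (5) is a $\delta$-contraction in $x$. So each profile determines its values.

**Lemma 9.** *The stationary equilibria are the profiles $\sigma$ in which $\sigma_s=1$ whenever $c_2(s)<c_3(s)$ and $\sigma_s=-1$ whenever $c_2(s)>c_3(s)$. Moreover, for any profile, setting $u_s=a_s\sigma_s+b_s$ gives*
$$\Big|\frac{2(c_2(s)-c_3(s))}{\eta\delta^2}-(Pu)_s\Big|\le\frac{5\eta}{1-\delta}.$$

*Proof.* Under any coalition choices we have $v_1\le\eta+c_1$, and so $c_1\le\delta\eta/(1-\delta)$. A proposer always keeps at least $1-\delta$, and $p_2,p_3\ge1/4$. Hence
$$c_2,c_3\ge\delta(1-\delta)/4>c_1.$$
This proves the first statement.

In profile $\sigma$,
$$v_2=p_2(1-c_1)+p_1\frac{1+\sigma}2c_2,\qquad v_3=p_3(1-c_1)+p_1\frac{1-\sigma}2c_3.$$
Both are within $2\eta+c_1\le2\eta/(1-\delta)$ of $1/2$. Thus $c_2$ and $c_3$ are within $2\delta\eta/(1-\delta)$ of $\delta/2$. Subtracting the two formulas gives
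$$v_2-v_3=\frac{\eta\delta}2(u+\xi),\qquad|\xi|\le c_1+\frac{4\eta}{1-\delta}\le\frac{5\eta}{1-\delta}.$$
Applying $\delta P$ finishes the proof. ∎

*Proof of Theorem 3(2).* A principal submatrix with negative determinant has a negative real eigenvalue. Extend a corresponding real eigenvector by zeros to obtain $w$, scaled so that $\|w\|_\infty=1$. Then $w_s(Pw)_s<0$ wherever $w_s\ne0$.

Take $a_s=|w_s|$ and $b=0$. On the support of $w$, take $\sigma=\operatorname{sign}w$, so that $u=w$. For small $\eta$, Lemma 9 shows that $c_2-c_3$ has the opposite sign to $\sigma$ on that support. Elsewhere player 1 is never recognized, and we can choose $\sigma_s$ optimally without changing any value. This is an equilibrium.

Exchanging players 2 and 3 gives a second equilibrium, in which $c_2-c_3$ changes sign. ∎

*Proof of Theorem 3(3).* A two-state chain with $\det P>0$ is persistent, and part (2) covers $\det P<0$.

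If $\det P=0$, then both rows equal some $\pi$, and $x$ does not depend on the state. Equation (5) becomes the one-state equation with $F$ replaced by $\sum_s\pi_sF(s)$. This is still a mixture of transfers to which Lemma 5 applies. The proof of Lemma 8, with $K=1$, gives uniqueness of $c$.

It remains to consider the payoffs $v(s)$ conditional on the initial state. In this singular case proposers are i.i.d., and the payoffs of the game are those computed before the draw, $\sum_s\pi_sv(s)=c/\delta$, as in [8, 9]. These are unique. Payoffs conditional on the draw may depend on tie-breaking, so at $\det P=0$ the statement refers to these ex ante payoffs. ∎

### 4.3 Hardness Without Persistence

We use the Pure-Circuit problem, which is PPAD-complete [6]. An instance is a set of nodes and gates in which each node is an output of exactly one gate. The task is to label the nodes with $0$, $1$ or $\bot$ so that the following conditions hold.

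- A NOR gate has two inputs and one output. If both inputs are $0$, the output is $1$. If some input is $1$, the output is $0$.
- A PURIFY gate has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.

*Proof of the second part of Theorem 4.* Use the game of Section 4.2 with $\eta=(1-\delta)^2/500$. There is one state for each node, and there are two auxiliary states for each PURIFY gate. All of these have $a=1$ and $b=0$. There are also absorbing states $\oplus$ and $\ominus$, with $a=0$ and with $b=1$ and $b=-1$ respectively. The remaining rows of $P$ are specified below.

Suppose that we know the values of an equilibrium to within $\varepsilon=\eta\delta^2/200$. We then obtain estimates $d_s$ of $2(c_2(s)-c_3(s))/(\eta\delta^2)$ with error at most $1/100$. Label each nonabsorbing state $1$ if $d_s<-1/100$, label it $0$ if $d_s>1/100$, and label it $\bot$ otherwise. Lemma 9 has two consequences.

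- Label $1$ implies $u_s=1$, and label $0$ implies $u_s=-1$.
- If $(Pu)_s\le-1/3$, the label is $1$. If $(Pu)_s\ge1/3$, the label is $0$.

For a NOR gate with inputs $s,s'$ and output $t$, let $t$ move to each of $s,s',\oplus$ with probability $1/3$. Then $(Pu)_t=(u_s+u_{s'}+1)/3$. This is $-1/3$ if both inputs are labeled $0$, and it is at least $1/3$ if some input is labeled $1$. The gate is satisfied.

For a PURIFY gate with input $s$ and outputs $t,t'$, let $t$ and $t'$ move surely to auxiliary states $m$ and $m'$. Each auxiliary state moves to $s$ with probability $2/3$. Otherwise $m$ moves to $\oplus$ and $m'$ moves to $\ominus$. Then
$$(Pu)_m=\frac{2u_s+1}3,\qquad(Pu)_{m'}=\frac{2u_s-1}3,\qquad(Pu)_t=u_m,\qquad(Pu)_{t'}=u_{m'}.$$
If $u_s\ge0$, then $t$ is labeled $1$. If $u_s\le0$, then $t'$ is labeled $0$. If $u_s=1$, both are labeled $1$, and if $u_s=-1$, both are labeled $0$. This gate is also satisfied, so the labels solve the instance. ∎

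### 4.4 Conclusion: The Remaining Gap

In continuous time, exogenous changes in bargaining power never create multiple payoffs. In discrete time they can, because a rejection also advances the state.

Our discrete-time classification is complete only for two states. With more states, we leave open the chains that have nonnegative principal minors but are not persistent. We also leave open unequal discount factors under discrete-time Markov recognition, since the rewriting (6) uses a common $\delta$.

## A Remaining Proof of Theorem 1

We construct approximate solutions and then use Lemma 6 to show that they converge.

**Claim 3.** *For every integer $m\ge1$, there is a $(1/m)$-solution on $[0,m]$.*

*Proof.* Let $\Delta_t=\{c\ge0:c(N)\le X_t\}$. For $c\in\Delta_t$ and $W\in\mathcal W_i(t)$, choose $y_{iW}$ proportional to
$$\Big(\frac1m+\min_{W'\in\mathcal W_i(t)}c(W')-c(W)\Big)^+.$$
This distribution is supported on $(1/m)$-cheapest coalitions. Its normalizing constant is at least $1/m$, so it is Lipschitz in $c$, uniformly in $(t,\omega)$.

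Define $f$ by (2), and let $\varphi(t,c)$ be the restriction of $x+f/\Lambda$ to $N$. The vector $x+f/\Lambda$ is a convex combination of $x$ and vectors of the form $x+A_{k,Z}x$. Thus $\varphi(t,\cdot)$ maps $\Delta_t$ into itself, with a uniform Lipschitz constant $C$.

For a progressively measurable process with $c(u)\in\Delta_u$, put
$$(\Gamma c)(t)=\mathbb E\Big[\int_t^m\Lambda e^{-\Lambda(u-t)}\varphi(u,c(u))\,du\ \Big|\ \mathcal F_t\Big].$$
This process has a càdlàg version. It lies in $\Delta_t$ because $X$ is a nonnegative supermartingale. Moreover,
$$\mathbb E\|\Gamma c(t)-\Gamma c'(t)\|_1\le\Lambda C\int_t^m\mathbb E\|c(u)-c'(u)\|_1\,du.$$
The $k$th and $(k+1)$st iterates of $\Gamma$ therefore differ by at most $2(\Lambda Cm)^k/k!$ in expectation. They converge to a fixed point $c=\Gamma c$.

Integration by parts shows that $c(t)+\int_0^t\Lambda(\varphi(u,c(u))-c(u))\,du$ is a martingale. The integrand is the restriction of $f$ to $N$, as required. ∎

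*Proof of existence in Theorem 1.* Let $(c^m,y^m)$ be given by Claim 3, with extension $x^m$ and drift $f^m$. After time $m$, set $c^m=0$ and use any admissible $y^m$. For $t\le T\le m\le m'$, Lemma 6 gives
$$\mathbb EH(x^m(t),x^{m'}(t))\le2\,\mathbb EX_T+\frac{6\Lambda T}{\sqrt m}.$$
Choose first $T$ and then $m$ large. By (1), the sequence $c^m(t)$ is Cauchy in $L^1$, uniformly for $t$ in bounded intervals.

Let $\mu=e^{-t}dt\otimes\mathbb P$ on the progressive $\sigma$-field. By boundedness, $c^m$ converges in $L^2(\mu)$ to some $c$. Along a subsequence, $y^m$ converges weakly in $L^2(\mu)$ to some $y$. Almost everywhere, each $y_i$ is a probability distribution on $\mathcal W_i(t)$.

For uniformly bounded sequences, the product of a strongly convergent one and a weakly convergent one converges weakly. Hence $f^m$ converges weakly to the drift $f$ of $(c,y)$. Likewise,
$$\sum_Wy_{iW}\Big(c(W)-\min_{W'\in\mathcal W_i}c(W')\Big)$$
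is a weak limit of functions with values in $[0,1/m]$. It therefore vanishes, and $y_i$ is supported on cheapest coalitions.

Finally, for $s<t$, $B\in\mathcal F_s$ and $j\in N$, the identity
$$\mathbb E\Big[\mathbf1_B\Big(c^m_j(t)-c^m_j(s)+\int_s^tf^m_j\,du\Big)\Big]=0$$
passes to the limit. So the $L^1$ limits of $c^m_j(t)$, plus $\int_0^tf_j$, form a martingale. Its càdlàg version gives a càdlàg process equal to $c$ $\mu$-almost everywhere, which lies in $\Delta_t$ for all $t$ by right-continuity.

This process is a $0$-solution on $[0,\infty)$. By Claim 2, it is the value of a Markov equilibrium. ∎
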